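\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\def\pr{\textsf{P}}
\def\ep{\textsf{E}}
\def\Var{\textsf{Var}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf The exact constant in the rate of Strassen's law of the iterated logarithm for Brownian motion and fractional processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\{B(t);t\ge0\}$ be a standard Brownian motion and let $K$ be Strassen's set. We prove that, almost surely,
\begin{align*}
&\limsup_{T\to\infty}\,(\log\log T)^{2/3}\inf_{f\in K}\sup_{0\le t\le1}\left|\frac{B(Tt)}{\sqrt{2T\log\log T}}-f(t)\right|\\
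&\qquad=\min_{\Theta>\theta_0}\frac{\Theta}{\sqrt3}\left(4\int_{\theta_0}^{\Theta}\sqrt{\frac{\theta^2-2\theta\coth2\theta+1}{\Theta^2-\theta^2}}\,d\theta\right)^{-1/3}\approx0.832,
\end{align*}
where $\theta_0\tanh\theta_0=1$. This identifies a constant that Grill and Talagrand showed in 1992 to be positive and finite. For fractional Brownian motion, its fractional integrals and Riemann--Liouville processes of every order, the corresponding constant is given by a variational formula. The proofs carry a localization method from small ball probabilities over to an exponential moment of the taut string energy. As an application, we obtain the exact rate for random walks.
\end{abstract}

\section{Introduction and main results}

Let $\{B(t);t\in\mathbb R\}$ be a standard Brownian motion. Write $\|\cdot\|$ for the sup-norm on $C[0,1]$, $\dist$ for the associated distance, and
$$K=\Big\{f:\ f(t)=\int_0^tv(s)ds,\ \int_0^1v^2(s)ds\le1\Big\}.$$
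Strassen \cite{St} proved that $B(T\cdot)/\sqrt{2T\log\log T}$ approaches $K$ as $T\to\infty$ and clusters at every point of $K$. The speed of this approach was studied by Bolthausen \cite{Bol}, Grill \cite{Gr87}, and Goodman and Kuelbs \cite{GK1}. Its order was found by Grill \cite{Gr92} and Talagrand \cite{Ta92}:
\begin{equation}\label{GT}
\limsup_{T\to\infty}\,(\log\log T)^{2/3}\dist\Big(\frac{B(T\cdot)}{\sqrt{2T\log\log T}},K\Big)=C_*\quad a.s.,
\end{equation}
with $0<C_*<\infty$. To our knowledge the value of $C_*$ has not been determined; see Lifshits and Setterqvist \cite{LS} for a discussion of \eqref{GT} and its relation to taut strings. We compute $C_*$ and treat the same question for fractional processes.

For $\gamma>0$ let $I_\gamma w(t)=\Gamma(\gamma)^{-1}\int_0^t(t-s)^{\gamma-1}w(s)ds$, and let $I_0w=w$. For $\tau>0$ and $0<H<1$ put
\begin{align*}
W_\tau(t)&=\frac1{\Gamma(\tau+1/2)}\int_0^t(t-s)^{\tau-1/2}dB(s),\\
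Z_H(t)&=\frac1{\Gamma(H+1/2)}\int_{-\infty}^0\big((t-s)^{H-1/2}-(-s)^{H-1/2}\big)dB(s).
\end{align*}
The fractional Brownian motion is $B_H=a_H(W_H+Z_H)$, where $a_H>0$ is chosen so that $\Var B_H(1)=1$. Throughout the paper $X$ is one of the processes
\begin{equation}\label{X}
X=W_\tau\quad(\tau>0),\qquad X=a_H^{-1}I_\gamma B_H=W_\tau+I_\gamma Z_H\quad(\tau=H+\gamma,\ \gamma\ge0).
\end{equation}
Both are self-similar of index $\tau$. We denote by $K_X$ the unit ball of the reproducing kernel Hilbert space of $X$ in $C[0,1]$. By Li and Linde \cite{LL98,LL99},
\begin{equation}\label{sb}
\lim_{\epsilon\to0}\epsilon^{1/\tau}\log\pr(\|W_\tau\|\le\epsilon)=-\kappa_\tau,\qquad0<\kappa_\tau<\infty .
\end{equation}

The number $\kappa_\tau$ determines the constant in Chung's law. For Strassen's law we need a function instead. For $|x|<1$ define
\begin{align}
\mathcal E_T(x)&=\inf\Big\{\int_0^Tv^2(s)ds:\ \sup_{0\le t\le T}\big|W_\tau(t)+x-I_{\tau+1/2}v(t)\big|\le1\Big\},\nonumber\\
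\Lambda_\tau(x)&=\lim_{T\to\infty}\frac1T\log\ep\exp\Big\{\frac12\mathcal E_T(x)\Big\}.\label{Lambda}
\end{align}
When $\tau=1/2$, $\mathcal E_T(x)$ is the energy of the taut string in a tube around the Brownian path. Proposition \ref{prop} shows that the limit exists and is positive and finite. Finally, let
\begin{equation}\label{M}
M_X=\sup_{g\in K_X}\ \inf_{0<s<1/\|g\|}\ \frac1s\int_0^1\Lambda_\tau\big(sg(t)\big)dt .
\end{equation}

\begin{theorem}\label{th1}
Let $X$ be as in \eqref{X}. Then $0<M_X<\infty$. For each positive $m\ne M_X$ there is $c>0$ such that, for all large $\lambda$,
\begin{align}
\pr\Big(\dist(X,\lambda K_X)>(m/\lambda)^{\frac\tau{\tau+1}}\Big)&\le\exp\Big\{-\frac{\lambda^2}2-c\lambda^{\frac1{\tau+1}}\Big\}\quad\text{if }m>M_X,\label{up}\\
\pr\Big(\dist(X,\lambda K_X)>(m/\lambda)^{\frac\tau{\tau+1}}\Big)&\ge\exp\Big\{-\frac{\lambda^2}2+c\lambda^{\frac1{\tau+1}}\Big\}\quad\text{if }m<M_X.\label{low}
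\end{align}
Moreover,
\begin{equation}\label{LIL}
\limsup_{T\to\infty}\,(2\log\log T)^{\frac{2\tau+1}{2\tau+2}}\dist\Big(\frac{X(T\cdot)}{T^\tau\sqrt{2\log\log T}},K_X\Big)=M_X^{\frac\tau{\tau+1}}\quad a.s.
\end{equation}
\end{theorem}

Goodman and Kuelbs \cite{GK2} gave rates of clustering for self-similar Gaussian processes. Talagrand \cite{Ta93} obtained two-sided estimates for the Gaussian measure of enlarged balls, which yield the order of the rate in a general setting. For Brownian motion his upper bound on $\pr(\dist(B,\lambda K)>\epsilon)$ has the form $\exp\{-\lambda^2/2-c_1\epsilon\lambda+c_2\epsilon^{-2}\}$. The last two terms have the same order at the scale of \eqref{GT}, so bounds up to constant factors cannot give $C_*$. Exact constants are known for a different problem, the approach to a fixed element of $K$; see Cs\'aki \cite{Cs} and Berthet and Lifshits \cite{BL}.

For Brownian motion both \eqref{Lambda} and \eqref{M} can be evaluated. Let $\theta_0=1.1996\ldots$ be the positive root of $\theta\tanh\theta=1$, and put
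$$q(\theta)=\Big(\tanh\theta-\frac1\theta\Big)\Big(\coth\theta-\frac1\theta\Big)=\frac{\theta^2-2\theta\coth2\theta+1}{\theta^2}.$$
Both factors have positive derivatives and the second is positive. Hence $q<0$ on $(0,\theta_0)$, while on $[\theta_0,\infty)$ we have $q'>0$ and $q$ increases from $0$ to $1$.

\begin{theorem}\label{th2}
For $|x|<1$ we have $\Lambda_{1/2}(x)=\theta^2/2$, where $\theta\ge\theta_0$ solves $q(\theta)=x^2$. Furthermore,
\begin{equation}\label{MB}
M_B=\min_{\Theta>\theta_0}\frac{\Theta^3}{3\sqrt3\,J(\Theta)},\qquad J(\Theta)=\int_{\theta_0}^\Theta\frac{\theta\sqrt{q(\theta)}}{\sqrt{\Theta^2-\theta^2}}\,d\theta .
\end{equation}
\end{theorem}

Taking $X=W_{1/2}=B$ in \eqref{LIL} gives the following.

\begin{corollary}\label{cor}
The constant in \eqref{GT} is
$$C_*=\Big(\frac{M_B}4\Big)^{1/3}=\min_{\Theta>\theta_0}\frac{\Theta}{\sqrt3\,(4J(\Theta))^{1/3}}.$$
\end{corollary}

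\begin{remark}
Numerical quadrature puts the minimum near $\Theta=1.87$ and gives $C_*\approx0.832$. For $\tau\ne1/2$ we have no closed form for $\Lambda_\tau$, just as none is known for $\kappa_\tau$. The smooth term $I_\gamma Z_H$ enters \eqref{M} only through the set $K_X$.
\end{remark}

Our starting point is the method by which Zhang \cite{Zh}, building on Lifshits and Linde \cite{LiL}, found exact constants in Chung-type laws for weighted fractional processes. There a weight is frozen on short intervals and the process is split into independent Riemann--Liouville pieces. The smoother remainder is removed by the correlation inequality of Li \cite{Li}. We show that this method also applies to the exponential moment in \eqref{Lambda}, with the center of the tube in the role of the weight. This moment is a variant of the Wills functional, whose Gaussian representation is due to Vitale \cite{Vi}. It satisfies analogues of Anderson's and Li's inequalities, even for nonsymmetric sets, and the functional Santal\'o inequality bounds it in terms of a small ball probability.

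Section \ref{s2} deduces \eqref{LIL} from \eqref{up} and \eqref{low}. These two estimates and Theorem \ref{th2} are proved in Section \ref{s3}. Section \ref{s4} treats random walks. The letters $c,C$ denote positive constants that may change from line to line.

\section{Laws of the iterated logarithm}\label{s2}

Put $\lambda_T=\sqrt{2\log\log T}$, $X_T(t)=T^{-\tau}X(Tt)$ and $\epsilon_m(\lambda)=(m/\lambda)^{\tau/(\tau+1)}$. Each $X_T$ has the law of $X$, and \eqref{LIL} says that
$$\limsup_{T\to\infty}\lambda_T^{\tau/(\tau+1)}\dist(X_T,\lambda_TK_X)=M_X^{\tau/(\tau+1)}\quad a.s.$$

{\bf Proof of \eqref{LIL}.} Let $m>M_X$, $\beta>1$ and $T_n=\beta^n$. By \eqref{up},
$$\pr\big(\dist(X_{T_{n+1}},\lambda_{T_n}K_X)>\epsilon_m(\lambda_{T_n})\big)\le Cn^{-1}\exp\{-c(\log n)^{1/(2\tau+2)}\}.$$
This is summable, so almost surely only finitely many of these events occur. For $0<v\le1$, the operator $f\mapsto v^{-\tau}f(v\cdot)$ on $C[0,1]$ has norm $v^{-\tau}$. It preserves the law of $X$ and therefore maps $K_X$ into $K_X$. Taking $v=T/T_{n+1}$, we get for large $n$ and $T_n\le T\le T_{n+1}$ that
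$$\dist(X_T,\lambda_TK_X)\le\dist(X_T,\lambda_{T_n}K_X)\le\beta^\tau\epsilon_m(\lambda_{T_n}).$$
Since $\lambda_T/\lambda_{T_n}\to1$, the upper bound follows on letting $\beta\downarrow1$ and $m\downarrow M_X$.

For the lower bound let $0<m<M_X$ and $T_n=(n!)^2$. Write $X_{T_n}=Y_n+V_n$, where $Y_n$ is obtained by restricting the Wiener integrals to
$$T_n/n<|s|\le(n+1)T_n=T_{n+1}/(n+1).$$
The processes $Y_n$ are independent, and $V_n$ has the law of the part of $X$ coming from $|s|\le1/n$ and $|s|>n+1$.

Suppose first that $X=W_\tau$ or $X=B_H/a_H$. Uniformly in $t\in[0,1]$, the region $|s|\le1/n$ contributes at most $Cn^{-((2\tau)\wedge1)}$ to $\Var V_n(t)$. The region $|s|>n+1$ matters only for $B_H$, and contributes at most $Cn^{2H-2}$. Also $\Var(V_n(t)-V_n(t'))\le\Var(X(t)-X(t'))\le C|t-t'|^c$. Dudley's entropy bound now gives $\ep\|V_n\|\le Cn^{-2\delta}$ for some $\delta>0$. The same holds for $\gamma>0$, because $I_\gamma$ is bounded on $C[0,1]$. All moments of a Gaussian norm are comparable, so $\sum_n\pr(\|V_n\|>n^{-\delta})<\infty$.

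We have $\exp\{-\lambda_{T_n}^2/2\}\sim(2n\log n)^{-1}$. Hence \eqref{low} implies
$$\sum_n\pr\big(\dist(Y_n,\lambda_{T_n}K_X)>\epsilon_m(\lambda_{T_n})-n^{-\delta}\big)=\infty .$$
By the two Borel--Cantelli lemmas, almost surely $\dist(X_{T_n},\lambda_{T_n}K_X)>\epsilon_m(\lambda_{T_n})-2n^{-\delta}$ for infinitely many $n$. As $n^{-\delta}=o(\epsilon_m(\lambda_{T_n}))$, it remains to let $m\uparrow M_X$. $\Box$

\section{Probabilities of enlarged balls}\label{s3}

Let $Y$ be a centered Gaussian element of a separable Banach space $E$. Denote its reproducing kernel Hilbert space by $(\mathcal H_Y,|\cdot|)$. The unit ball $K_Y$ is compact in $E$; see \cite{Bog} for this and the other standard facts on Gaussian measures used below. For a closed convex set $A\subset E$ containing $0$, define
$$d_Y(y,A)=\inf\{|h|:h\in\mathcal H_Y,\ y-h\in A\},\qquad\Psi(Y,A)=\log\ep\exp\Big\{\frac12d_Y(Y,A)^2\Big\}.$$
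When the infimum is finite it is attained at a unique $h$. The quantity $\Psi(Y,A)\in[0,\infty]$ decreases as $A$ grows. For a bounded linear map $L$, and for independent $Y_1,Y_2$, the definition gives
\begin{equation}\label{elem}
\begin{aligned}
\Psi(LY,A)&=\Psi(Y,L^{-1}A),\\
\Psi\big((Y_1,Y_2),A_1\times A_2\big)&=\Psi(Y_1,A_1)+\Psi(Y_2,A_2).
\end{aligned}
\end{equation}
We write $\mathcal T(g,r)=\{f:\sup|f+g|\le r\}$, the supremum being over the parameter set of the process at hand.

\subsection{Exponential moments of the energy in a tube}

From now on $\Lambda=\Lambda_\tau$. The main step is the following proposition.

\begin{proposition}\label{prop}
\begin{itemize}
\item[(i)] The limit \eqref{Lambda} exists and equals the supremum over $T>0$. The function $\Lambda$ is even and convex, and
\begin{equation}\label{growth}
c(1-|x|)^{-1/\tau}\le\Lambda(x)\le\kappa_\tau(1-|x|)^{-1/\tau},\qquad|x|<1.
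\end{equation}
\item[(ii)] If $g\in C[0,1]$ and $r>\|g\|$, then
\begin{equation}\label{local}
\lim_{\epsilon\to0}\epsilon^{1/\tau}\Psi\big(X,\epsilon\mathcal T(g,r)\big)=r^{-1/\tau}\int_0^1\Lambda\big(g(t)/r\big)dt .
\end{equation}
\end{itemize}
\end{proposition}

Its proof requires three lemmas.

\begin{lemma}\label{santalo}
(Ball \cite{Ba}; see also Artstein-Avidan, Klartag and Milman \cite{AKM}) Let $\psi:\mathbb R^n\to(-\infty,\infty]$ be even and convex with $0<\int e^{-\psi}<\infty$, and let $\psi^*(y)=\sup_x\{\langle x,y\rangle-\psi(x)\}$. Then $\int e^{-\psi}\int e^{-\psi^*}\le(2\pi)^n$.
\end{lemma}

In the next lemma, (a) and (b) take the place of Anderson's inequality and (c) takes the place of Li's inequality. Part (e) is a known consequence of Lemma \ref{santalo}; compare Lehec \cite{Le}.

\begin{lemma}\label{ineq}
Let all random elements be centered and jointly Gaussian, and let all sets $A,A_1,A_2$ be closed, convex and contain $0$.
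\begin{itemize}
\item[(a)] If $\Var\,\mu(Y)\le\Var\,\mu(Y')$ for all $\mu\in E^*$, then $\Psi(Y,A)\le\Psi(Y',A)$.
\item[(b)] If $Y_2$ is independent of $(Y_1,R)$, then
$$\Psi\big((Y_1,Y_2+R),A_1\times A_2\big)\ge\Psi(Y_1,A_1)+\Psi(Y_2,A_2).$$
\item[(c)] If $A_1+A_2\subset A$ and $0<p<1$, then
$$\Psi(Y_1+Y_2,A)\le\Psi(Y_1,pA_1)+\Psi\big(Y_2,\sqrt{1-p^2}A_2\big).$$
\item[(d)] Let $E=C(S)$ with $S$ compact metric, and let the finite sets $S_n$ increase to a dense subset of $S$. If $\sup|g|\le r$, then $\Psi(Y|_{S_n},\mathcal T(g,r))\uparrow\Psi(Y,\mathcal T(g,r))$.
\item[(e)] For $E=C(S)$ and $r>0$, $\Psi(Y,\mathcal T(0,r))\le-\log\pr(\sup_S|Y|\le r)$.
\end{itemize}
\end{lemma}

{\bf Proof.} Put $\sigma^2(\mu)=\Var\,\mu(Y)$ and $s_A(\mu)=\sup_A\mu$. We first show that
\begin{equation}\label{dual}
\frac12d_Y(y,A)^2=\sup_{\mu\in E^*}\Big\{\mu(y)-\frac12\sigma^2(\mu)-s_A(\mu)\Big\}.
\end{equation}
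For $u>0$, the relation $d_Y(y,A)\le u$ means that $y$ lies in the closed convex set $A+uK_Y$. Equivalently, $\mu(y)-s_A(\mu)\le u\sigma(\mu)$ for all $\mu$. If this holds, the supremum is at most $u^2/2$. If it fails for some $\mu$, a suitable positive multiple of $\mu$ gives a value above $u^2/2$. Since $\mu=0$ gives the value $0$, \eqref{dual} follows.

(a) We may write $Y'\overset d=Y+Y''$ with $Y''$ centered Gaussian and independent of $Y$. Apply \eqref{dual} to $Y'$ and move the expectation over $Y''$ inside the supremum. This can only decrease the result, and $\ep\exp\{\mu(Y'')-\frac12\Var\,\mu(Y'')\}=1$.

(b) Apply \eqref{dual} with $\mu=(\mu_1,\mu_2)$, and move the expectation over $(Y_1,R)$ inside the supremum over $\mu_2$. The exponential of the left side of (b) is then at least
$$\ep\sup_{\mu_2}\Big[G(\mu_2)\exp\Big\{\mu_2(Y_2)-\frac12\Var\,\mu_2(Y_2)-s_{A_2}(\mu_2)\Big\}\Big],$$
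where, with $\xi=\mu_2(R)$,
$$G(\mu_2)=\ep\Big[e^{\xi-\frac12\Var\,\xi}\sup_{\mu_1}\exp\Big\{\mu_1\big(Y_1-\ep[\xi Y_1]\big)-\frac12\Var\,\mu_1(Y_1)-s_{A_1}(\mu_1)\Big\}\Big].$$
Under the measure $e^{\xi-\frac12\Var\,\xi}d\pr$, the element $Y_1-\ep[\xi Y_1]$ has the original law of $Y_1$. Thus $G(\mu_2)=e^{\Psi(Y_1,A_1)}$ for every $\mu_2$, which proves (b).

(c) By \eqref{elem}, $\Psi(Y_1+Y_2,A)\le\Psi((Y_1,Y_2),A_1\times A_2)$. Let $Y_2'$ be a copy of $Y_2$ independent of $Y_1$. Since $(u+v)^2\le u^2/p^2+v^2/(1-p^2)$, the covariance of $(Y_1,Y_2)$ is dominated by that of $(Y_1/p,Y_2'/\sqrt{1-p^2})$. Now use (a) and \eqref{elem}.

(d) Let $d_n(y)$ be the least $|h|$ with $|y-h+g|\le r$ on $S_n$. It increases with $n$ and is at most $d_Y(y,\mathcal T(g,r))$. If $d_n(y)\le u$ for all $n$, the minimizers have a uniform limit point $h\in uK_Y$, and $y-h\in\mathcal T(g,r)$. So $d_n(y)\uparrow d_Y(y,\mathcal T(g,r))$, and monotone convergence applies.

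(e) By (d) we may take $S$ finite. By \eqref{elem} it then suffices to consider a standard normal vector $Y$ in $\mathbb R^n$ and a closed symmetric convex set $A$ with nonempty interior. Let $\psi(x)=|x|^2/2$ on $A$ and $\psi=\infty$ elsewhere. Then $\psi^*(y)=\frac12|y|^2-\frac12d_Y(y,A)^2$, and Lemma \ref{santalo} reads $\pr(Y\in A)\,e^{\Psi(Y,A)}\le1$. $\Box$

\medskip
Given $0=t_0<\cdots<t_n=1$, put $\Delta_j=[t_{j-1},t_j]$ and write
\begin{equation}\label{split}
X(t)=W^{(j)}(t)+R^{(j)}(t),\quad W^{(j)}(t)=\int_{t_{j-1}}^t\frac{(t-s)^{\tau-1/2}}{\Gamma(\tau+1/2)}dB(s),\quad t\in\Delta_j .
\end{equation}
The $W^{(j)}$ are independent time-shifted copies of $W_\tau$. The remainders have a negligible small ball rate, as in \cite[Lemma 4.3]{LiL} and \cite[Lemma 3.5]{Zh}. We include a direct proof.

\begin{lemma}\label{memory}
As $\epsilon\to0$, $-\log\pr\big(\max_j\sup_{\Delta_j}|R^{(j)}|\le\epsilon\big)=O\big(\log^3(1/\epsilon)\big)$.
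\end{lemma}

{\bf Proof.} The maximum is at most a constant times the sum of $\|Y\|$ over finitely many processes $Y$. Each of them is either $Z_H$ or
$$Y(u)=\int_0^a(a+u-s)^{\tau-1/2}dB(s),\qquad a=t_{j-1}.$$
The binomial coefficients $\binom{\tau-1/2}l$ and $\binom{H-1/2}l$ are bounded in $l$. Differentiating the kernels therefore gives
$$\big(\Var\,Y^{(l)}(u)\big)^{1/2}\le C\,l!\,u^{\nu-l},\qquad l\ge1,\ 0<u\le1,$$
with $\nu=H$ in the first case and $\nu=\tau\wedge\frac12$ in the second. Expand $Y$ on $[2^{-k-1},2^{-k}]$ in its Taylor series at $2^{-k}$. This yields
$$\|Y\|\le|Y(1)|+\sum_{k\ge0,\,l\ge1}|\xi_{k,l}|,\qquad\xi_{k,l}=\frac{2^{-(k+1)l}}{l!}Y^{(l)}(2^{-k}),$$
where $\xi_{k,l}$ has standard deviation at most $C2^{-l-\nu k}$.

It suffices to require $|Y(1)|\le c\epsilon$ and $|\xi_{k,l}|\le c\epsilon2^{-(l+\nu k)/2}$ for all $k,l$ and $Y$. By \v Sid\'ak's inequality \cite{Si}, the probability of this is at least the product of the individual probabilities. There are $O(\log^2(1/\epsilon))$ pairs with $\epsilon2^{(l+\nu k)/2}\le1$, and each of their factors is at least $c\epsilon$. By the normal tail bound, the product of the other factors is at least $\epsilon^C$. $\Box$

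\medskip
{\bf Proof of Proposition \ref{prop}.} (i) Let
$$\varphi_T(x)=\Psi\big(W_\tau|_{[0,T]},\mathcal T(x,1)\big)=\log\ep\,e^{\mathcal E_T(x)/2}.$$
The process $W_\tau(T+\cdot)$ is the sum of a copy of $W_\tau$ independent of $B|_{[0,T]}$ and a process determined by $B|_{[0,T]}$. Lemma \ref{ineq}(b) gives $\varphi_{T+T'}\ge\varphi_T+\varphi_{T'}$. As $\varphi_T\ge0$, the ratio $\varphi_T/T$ converges to its supremum.

Evenness follows from the symmetry of $W_\tau$. By \eqref{dual}, $\mathcal E_T(x)$ is convex in $x$, so $\varphi_T$ and $\Lambda$ are convex by H\"older's inequality. Since $\mathcal T(x,1)\supset\mathcal T(0,1-|x|)$, the upper bound in \eqref{growth} follows from Lemma \ref{ineq}(e), scaling and \eqref{sb}. For the lower bound let $x\ge0$ and $T=(1-x)^{1/\tau}$. Since $\mathcal T(x,1)\subset\{f\le1-x\}$, scaling gives
$$T\Lambda(x)\ge\varphi_T(x)\ge\Psi\big(W_\tau|_{[0,1]},\{f\le1\}\big)>0 .$$

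(ii) Fix $0<\eta<(r-\|g\|)/2$. Choose the partition so that $|g-x_j|\le\eta$ on $\Delta_j$, where $x_j=g(t_j)$. By scaling and (i), for every $r'>\|g\|$,
\begin{equation}\label{pieces}
\Sigma_\epsilon(r'):=\sum_j\Psi\big(W^{(j)},\epsilon\mathcal T(x_j,r')\big)\sim(\epsilon r')^{-1/\tau}\sum_j|\Delta_j|\Lambda(x_j/r').
\end{equation}
Because $Z_H$ is independent of $W_\tau$, Lemma \ref{ineq}(a) and repeated use of (b) give
$$\Psi\big(X,\epsilon\mathcal T(g,r)\big)\ge\Psi\big(W_\tau,\epsilon\mathcal T(g,r)\big)\ge\Sigma_\epsilon(r+\eta).$$

For the opposite bound we work on the disjoint union of the $\Delta_j$. Let $\widehat g$, $\widehat W$, $\widehat R$ equal $x_j$, $W^{(j)}$, $R^{(j)}$ on $\Delta_j$. Choose $p<1$ so close to $1$ that
$$p^{-1}\mathcal T(\widehat g,r-2\eta)+\mathcal T(0,\eta/2)\subset\mathcal T(\widehat g,r-\eta).$$
By \eqref{elem}, Lemma \ref{ineq}(c), (e) and Lemma \ref{memory},
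\begin{align*}
\Psi\big(X,\epsilon\mathcal T(g,r)\big)&\le\Psi\big(\widehat W+\widehat R,\epsilon\mathcal T(\widehat g,r-\eta)\big)\\
&\le\Sigma_\epsilon(r-2\eta)-\log\pr\big(\sup|\widehat R|\le\sqrt{1-p^2}\,\eta\epsilon/2\big)\\
&=\Sigma_\epsilon(r-2\eta)+o(\epsilon^{-1/\tau}).
\end{align*}
Now use \eqref{pieces} and let $\eta\to0$. Since $\Lambda$ is continuous on $(-1,1)$, we obtain \eqref{local}. $\Box$

\subsection{Probabilities of enlarged balls under the sup-norm}

For $y\in C[0,1]$ write
$$D(y,\epsilon)=\inf\{|h|:h\in\mathcal H_X,\ \|y-h\|\le\epsilon\}.$$
Then $\dist(y,\lambda K_X)>\epsilon$ if and only if $D(y,\epsilon)>\lambda$, and
$$\Psi\big(X,\epsilon\mathcal T(g,r)\big)=\log\ep\exp\Big\{\frac12D(X+\epsilon g,r\epsilon)^2\Big\}.$$
In particular $D(X+\epsilon g,r\epsilon)<\infty$ almost surely when $\|g\|<r$.

If $h$ is the minimizer for $D(y,\epsilon)$ and $f\in\mathcal H_X$, then
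\begin{equation}\label{tangent}
\frac12D(y+f,\epsilon)^2\ge\frac12D(y,\epsilon)^2+\langle f,h\rangle .
\end{equation}
Indeed, suppose that $\|y+f-k\|\le\epsilon$ with $k\in\mathcal H_X$. Then $k-f$ belongs to a convex set whose element of least norm is $h$, so $\langle k-f-h,h\rangle\ge0$. Hence $\frac12|k|^2\ge\frac12|h|^2+\langle k-h,h\rangle\ge\frac12|h|^2+\langle f,h\rangle$.

For $g\in K_X$ put
$$F_g(s)=\int_0^1\Lambda(sg(t))dt\quad(0\le s<1/\|g\|),\qquad M(g)=\inf_{0<s<1/\|g\|}\frac{F_g(s)}s.$$
The function $F_g$ is convex and nondecreasing. Also $\Lambda(0)\|g\|\le M(g)\le2\Lambda(\frac12)\|g\|$, which shows that $0<M_X<\infty$. In the next two proofs we use the notation
$$\epsilon=(m/\lambda)^{\tau/(\tau+1)},\qquad N=\epsilon^{-1/\tau}=(\lambda/m)^{1/(\tau+1)},\qquad D=D(X,\epsilon).$$
Note that $\epsilon\lambda=mN$.

\medskip
{\bf Proof of \eqref{up}.} Let $m>M_X$. For each $g\in K_X$ we can choose $s>0$, and then $r\in(s\|g\|,1)$, such that
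$$r^{-1/\tau}\int_0^1\Lambda\big(sg(t)/r\big)dt<sm .$$
By compactness, there are finitely many such triples $(g_i,s_i,r_i)$ for which the balls $\{f:\|f-g_i\|<(1-r_i)/s_i\}$ cover $K_X$.

Suppose that $D>\lambda$, and let $h$ be the minimizer. Then $f=h/|h|$ lies in one of these balls, say the $i$th. By \eqref{tangent},
$$\frac12D(X+\epsilon s_ig_i,r_i\epsilon)^2\ge\frac12D(X+\epsilon s_if,\epsilon)^2\ge\frac12D^2+s_i\epsilon D\ge\frac12D^2+s_imN .$$
Therefore, by \eqref{local}, for small $\epsilon$,
\begin{equation}\label{trunc}
\ep\big[e^{D^2/2};D>mN/\epsilon\big]\le\sum_i\exp\big\{\Psi\big(X,\epsilon\mathcal T(s_ig_i,r_i)\big)-s_imN\big\}\le e^{-cN}.
\end{equation}
This implies \eqref{up}. $\Box$

\medskip
{\bf Proof of \eqref{low}.} Let $0<m<M_X$. We use an exponential change of measure, as in the G\"artner--Ellis theorem. We do not know that $\Lambda$ is differentiable, so we first choose $g$ to make $F_g$ differentiable.

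\emph{Step 1. There is $g\in K_X$, real analytic on $(0,1]$, with $M(g)>m$.} The elements of $K_X$ are obtained by replacing $dB(s)$ with $v(s)ds$ in the definition of $X$, where $v$ is in the unit ball of $L^2(-\infty,1]$. Suppose that $v$ is a polynomial on $[0,1]$ and that its restriction to $(-\infty,0)$ has compact support in $(-\infty,0)$. The resulting function is real analytic on $(0,1]$, and such functions are uniformly dense in $K_X$.

Take $g_0\in K_X$ with $M(g_0)>m$, and such functions $g_n\to g_0$. Suppose that $M(g_n)\le m$ for all $n\ge1$. Then $F_{g_n}(s_n)\le(m+1/n)s_n$ for some $s_n<1/\|g_n\|$. Since $\Lambda\ge\Lambda(0)>0$, a subsequence of $s_n$ tends to some $s\in(0,1/\|g_0\|]$. For $s'<s$ we get $F_{g_0}(s')=\lim F_{g_n}(s')\le ms$. Letting $s'\uparrow s$ gives $M(g_0)\le m$, a contradiction.

\emph{Step 2. For this $g$ and $F=F_g$, there is $s\in(0,1/\|g\|)$ with}
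\begin{equation}\label{choice}
F'(s)>m,\qquad F(s)-sF'(s)>0 .
\end{equation}
We have $g(0)=0$ and $g\not\equiv0$, so all level sets of $g$ are Lebesgue null. The convex function $\Lambda$ is differentiable outside a countable set. By dominated convergence $F$ is differentiable on $(0,1/\|g\|)$, with $F'(s)=\int_0^1|g|\Lambda'(s|g|)dt$. By convexity $F'$ is continuous.

Let $|g|$ attain its maximum at $t_*\in(0,1]$. For some $C$ and $\delta>0$ we have $|g(t_*-u)|\ge\|g\|-Cu\ge\|g\|/2$ on $0\le u\le\delta$. Hence, by \eqref{growth},
$$F'(s)\ge\frac{\|g\|}{2Cs}\Big[\Lambda(s\|g\|)-\Lambda\big(s(\|g\|-C\delta)\big)\Big]\to\infty\quad\text{as }s\uparrow1/\|g\|.$$
Fix $m_1\in(m,M(g))$. If $F'(0+)<m_1$, choose $s$ with $F'(s)=m_1$; then $F(s)\ge sM(g)>sF'(s)$. Otherwise \eqref{choice} holds for all small $s$, because $F(0)>0$.

\emph{Step 3. Change of measure.} Put $D_u=D(X+\epsilon ug,\epsilon)$, so that $D_0=D$. Let $h_s$ be the minimizer for $D_s$ and let $\zeta=\epsilon\langle g,h_s\rangle$. By \eqref{tangent},
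\begin{equation}\label{tan2}
\frac12D_{s+u}^2\ge\frac12D_s^2+u\zeta,\qquad u\in\mathbb R.
\end{equation}
Let $\textsf Q$ be the probability measure with density proportional to $e^{D_s^2/2}$. By \eqref{tan2} and \eqref{local}, for each small $u$ of either sign,
$$\ep_{\textsf Q}\,e^{u\zeta}\le\exp\big\{N(F(s+u)-F(s))+o(N)\big\}.$$
By Markov's inequality, for every $\eta>0$ the event $\Omega_\eta=\{|\zeta/N-F'(s)|\le\eta\}$ has $\textsf Q$-probability tending to $1$.

Take $\eta$ small. On $\Omega_\eta$, for large $\lambda$, the bound $|g|\le1$ and \eqref{choice} give
$$D\ge D_s-s\epsilon\ge\zeta/\epsilon-s\epsilon>mN/\epsilon=\lambda .$$
Also $\frac12D^2\ge\frac12D_s^2-sN(F'(s)+\eta)$ there, by \eqref{tan2} with $u=-s$. Consequently, for some $c_0>0$ and all large $\lambda$,
$$\ep\big[e^{D^2/2};D>\lambda\big]\ge\textsf Q(\Omega_\eta)\exp\big\{N(F(s)-sF'(s)-s\eta)+o(N)\big\}\ge e^{2c_0N}.$$

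\emph{Step 4. Return to the level $\lambda$.} Put $\bar\lambda=2M_X\lambda/m$. By \eqref{trunc} with $2M_X$ in place of $m$, the event $D>\bar\lambda$ contributes at most $1$ to the last expectation. Divide $(\lambda,\bar\lambda]$ into $O(\lambda^2)$ intervals of length at most $1/\bar\lambda$. On each of them $u^2/2$ varies by at most $1$. Since $\log\lambda=o(N)$, the left endpoint $\lambda'$ of one of these intervals satisfies
$$\pr(D>\lambda')\ge\exp\{-\lambda'^2/2+c_0N\}\ge1-\Phi(\lambda'-\omega),\qquad\omega=c_0N/\bar\lambda,$$
where $\Phi$ is the standard normal distribution function.

The Gaussian isoperimetric inequality \cite{Bor} states that $\Phi^{-1}(\pr(X\in A+uK_X))\ge\Phi^{-1}(\pr(X\in A))+u$ for closed $A$ and $u\ge0$. Apply it with $A=\{y:D(y,\epsilon)\le\lambda\}$ and $u=\lambda'-\lambda$. We find
$$\pr(D>\lambda)\ge1-\Phi(\lambda-\omega)=\exp\big\{-\lambda^2/2+\lambda\omega+O(\log\lambda)\big\}.$$
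As $\lambda\omega=c_0mN/(2M_X)$, this proves \eqref{low} and completes the proof of Theorem \ref{th1}. $\Box$

\subsection{The constant for Brownian motion}

We compute $\Lambda_{1/2}$ by imposing the constraint only at Poisson times. The next lemma uses the decomposition of space by the faces of a box, as in Steiner's formula.

\begin{lemma}\label{faces}
Let $Y$ be a centered Gaussian vector in $\mathbb R^n$ with nonsingular covariance $\Sigma$ and density $p$, and let $a,b>0$. Then
$$e^{\Psi(Y,[-a,b]^n)}=\sum_{S\subset\{1,\ldots,n\}}\ \sum_{z_S\in\{-a,b\}^S}\frac{\det\Sigma_S}{\prod_{i\in S}|z_i|}\int_{[-a,b]^{S^c}}p(z)\,dz_{S^c},$$
where $\Sigma_S$ is the principal submatrix indexed by $S$ and $\det\Sigma_\emptyset=1$.
\end{lemma}

{\bf Proof.} Project $y$ onto the box in the norm $(y^\top\Sigma^{-1}y)^{1/2}$. This gives a unique representation $y=z+\Sigma\mu$ with $z$ in the box, where $\mu_i\ge0$ if $z_i=b$, $\mu_i\le0$ if $z_i=-a$, and $\mu_i=0$ otherwise. The squared distance is $\mu^\top\Sigma\mu$, and
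$$p(y)\,e^{\mu^\top\Sigma\mu/2}=p(z)\,e^{-\langle z,\mu\rangle}.$$
Fix the set $S$ of indices with $z_i\in\{-a,b\}$, and fix the values $z_S$. The affine map $(z_{S^c},\mu_S)\mapsto y$ has Jacobian $\det\Sigma_S$. Integration in $\mu_i$ gives the factor $1/|z_i|$. $\Box$

\medskip
{\bf Proof of Theorem \ref{th2}.} \emph{Step 1. Poisson sampling.} Put $a=1+x$ and $b=1-x$, so that $\mathcal T(x,1)=\{f:-a\le f\le b\}$. For a finite set $S\subset(0,\infty)$ let $\mathcal Z(S)=\exp\Psi(B|_S,\mathcal T(x,1))$, with $\mathcal Z(\emptyset)=1$. Let $\Pi_\rho$ be a Poisson process of rate $\rho$ and put $\mathcal Z_T^\rho=\ep\,\mathcal Z(\Pi_\rho\cap(0,T])$.

By Lemma \ref{ineq}(b) and the independence of Poisson increments, $\mathcal Z^\rho_{T+T'}\ge\mathcal Z_T^\rho\mathcal Z_{T'}^\rho$. Hence $T^{-1}\log\mathcal Z_T^\rho$ converges to its supremum $\Lambda^\rho$. Couple the sets $\Pi_\rho$ so that they increase with $\rho$. Lemma \ref{ineq}(d) gives $\mathcal Z_T^\rho\uparrow e^{\varphi_T(x)}$. Interchanging the suprema over $T$ and $\rho$, we obtain
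\begin{equation}\label{rho}
\Lambda^\rho\uparrow\Lambda(x)\quad\text{as }\rho\to\infty.
\end{equation}

Let $p_t^\rho(y,z)$ be the transition density of Brownian motion killed at rate $\rho$ outside $[-a,b]$. For $0=t_0<t_1<\cdots<t_k$, the covariance matrix of $(B(t_1),\ldots,B(t_k))$ has determinant $\prod_i(t_i-t_{i-1})$. Given a path, the probability that it lies in $[-a,b]$ at all Poisson times up to $T$ is $\exp\{-\rho\int_0^T1\{B(t)\notin[-a,b]\}dt\}$. So Lemma \ref{faces} and the Mecke formula give, with $z_0=0$,
\begin{align}
\mathcal Z_T^\rho=\sum_{k\ge0}\ \sum_{z_1,\ldots,z_k\in\{b,-a\}}\int_{0<t_1<\cdots<t_k<T}&\prod_{i=1}^k\frac{\rho(t_i-t_{i-1})}{|z_i|}\,p^\rho_{t_i-t_{i-1}}(z_{i-1},z_i)\nonumber\\
&\times\Big(\int_{\mathbb R}p^\rho_{T-t_k}(z_k,z)dz\Big)dt_1\cdots dt_k .\label{renewal}
\end{align}

Fix $\theta>0$. Define two matrices indexed by $\{b,-a\}$:
$$\mathbf G_\rho(z,z')=\rho\int_0^\infty te^{-\theta^2t/2}p_t^\rho(z,z')dt,\qquad\mathbf D=\operatorname{diag}(b,a).$$
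By \eqref{renewal},
$$\int_0^\infty e^{-\theta^2T/2}\mathcal Z_T^\rho\,dT=c+\mathbf u^\top\sum_{k\ge0}(\mathbf G_\rho\mathbf D^{-1})^k\,\mathbf v,$$
where $c$ and the entries of $\mathbf u,\mathbf v$ are positive and finite. The matrix $\mathbf G_\rho\mathbf D^{-1}$ is similar to the symmetric matrix $\mathbf D^{-1/2}\mathbf G_\rho\mathbf D^{-1/2}$, which has positive entries. By the Perron--Frobenius theorem, the Laplace transform is finite exactly when $\mathbf D-\mathbf G_\rho$ is positive definite. Thus $\Lambda^\rho\le\theta^2/2$ in that case, and $\Lambda^\rho\ge\theta^2/2$ otherwise.

\emph{Step 2. The limit $\rho\to\infty$.} Let $\vartheta=\sqrt{\theta^2+2\rho}$ and
$$u_\pm(y)=\int_0^\infty e^{-\theta^2t/2}\big(p_t^\rho(y,b)\pm p_t^\rho(y,-a)\big)dt .$$
These functions are continuous and vanish at infinity. They satisfy $u''=\theta^2u$ in $(-a,b)$ and $u''=\vartheta^2u$ outside $[-a,b]$, and their derivatives jump by $-2$ at $b$. They are respectively even and odd about the midpoint of $[-a,b]$, an interval of length $2$. Hence
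$$u_+(b)=\frac2{\vartheta+\theta\tanh\theta},\qquad u_-(b)=\frac2{\vartheta+\theta\coth\theta}.$$
The matrix $\mathbf G_\rho$ has eigenvectors $(1,\pm1)$ with eigenvalues $-\rho\theta^{-1}\partial_\theta u_\pm(b)$. As $\rho\to\infty$ these tend to $\theta^{-1}(\theta\tanh\theta)'$ and $\theta^{-1}(\theta\coth\theta)'$. In the basis $(1,\pm1)/\sqrt2$ we therefore have
$$\mathbf D-\mathbf G_\rho\longrightarrow\begin{pmatrix}\tanh\theta\,(\tanh\theta-1/\theta)&-x\\-x&\coth\theta\,(\coth\theta-1/\theta)\end{pmatrix}.$$
The lower diagonal entry is positive and the determinant is $q(\theta)-x^2$. By Step 1 and \eqref{rho}, $\Lambda(x)\le\theta^2/2$ if $q(\theta)>x^2$, and $\Lambda(x)\ge\theta^2/2$ if $q(\theta)<x^2$. This proves the first assertion. In particular $\Lambda$ is smooth, and $\Lambda'>0$ on $(0,1)$.

\emph{Step 3. The variational problem.} For $0<z<1$ put
$$S(z)=\int_0^z\sqrt{\Lambda(z)-\Lambda(x)}\,dx,\qquad V(z)=\frac{2\Lambda(z)^{3/2}}{3\sqrt3\,S(z)}.$$
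We claim that $M_B=\min V$. Let $g\in K$, $g\ne0$, and set $s=z/\|g\|$ and $y=sg$. The function $|y|$ starts at $0$ and has maximum $z$, and $\int_0^1y'^2dt\le s^2$. By the Cauchy--Schwarz inequality,
$$S(z)^2\le\Big(\int_0^1|y'|\sqrt{\Lambda(z)-\Lambda(y)}\,dt\Big)^2\le s^2\big(\Lambda(z)-F_g(s)\big).$$
Thus $M(g)\le\Lambda(z)/s-S(z)^2/s^3$. The maximum of the right side over $s>0$ is $V(z)$. Hence $M_B\le\inf V$.

The function $V$ tends to infinity at both ends of $(0,1)$, because $S(z)\le z\sqrt{\Lambda(z)}$. Let $z$ be a point of minimum, and write $S=S(z)$ and $P=\int_0^z(\Lambda(z)-\Lambda(x))^{-1/2}dx$. Since $S'(z)=\Lambda'(z)P/2$, the equation $V'(z)=0$ says that $S/P=\Lambda(z)/3$. Define $y:[0,1]\to[0,z]$ by
$$\int_0^{y(t)}\frac{dx}{\sqrt{\Lambda(z)-\Lambda(x)}}=Pt .$$
Changing variables, and integrating by parts in the last integral below, we find
\begin{gather*}
\int_0^1y'^2dt=PS=\frac{3S^2}{\Lambda(z)},\qquad\int_0^1\Lambda(y)dt=\Lambda(z)-\frac SP=\frac23\Lambda(z),\\
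\int_0^1y\Lambda'(y)dt=\frac{2S}P=\frac23\Lambda(z).
\end{gather*}
Put $s_0=\sqrt{PS}$ and $g=y/s_0\in K$. Then $F_g(s_0)=s_0F_g'(s_0)$, so the tangent to the convex function $F_g$ at $s_0$ passes through the origin. Hence $M(g)=F_g(s_0)/s_0=V(z)$, and the claim is proved.

Finally, write $\Lambda(z)=\Theta^2/2$ and substitute $x=\sqrt{q(\theta)}$. An integration by parts gives $S(z)=J(\Theta)/\sqrt2$. So $V(z)=\Theta^3/(3\sqrt3J(\Theta))$, which proves \eqref{MB}. $\Box$

\section{An application to random walks}\label{s4}

Let $\xi_1,\xi_2,\ldots$ be independent and identically distributed, with mean $0$, variance $1$ and $\ep|\xi_1|^p<\infty$ for some $p>2$. Let $S(t)$ be the linear interpolation of the partial sums $S(n)=\xi_1+\cdots+\xi_n$, with $S(0)=0$.

We may assume $p\le3$. By Major \cite{Ma}, the walk can be constructed together with a Brownian motion so that $S(n)-B(n)=o(n^{1/p})$ almost surely. The oscillation of $B$ on $[n,n+1]$ is $O(\sqrt{\log n})$ almost surely. Hence
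$$\frac{\|S(n\cdot)-B(n\cdot)\|}{\sqrt{2n\log\log n}}=o\big(n^{1/p-1/2}\big)\quad a.s.$$
The lower bound in Section \ref{s2} was obtained along the integers $(n!)^2$, so \eqref{GT} remains true when $T$ runs through the integers. We conclude that
$$\limsup_{n\to\infty}\,(\log\log n)^{2/3}\dist\Big(\frac{S(n\cdot)}{\sqrt{2n\log\log n}},K\Big)=C_*\quad a.s.,$$
with $C_*$ given by Corollary \ref{cor}.

\begin{thebibliography}{99}
\bibitem{AKM} S. Artstein-Avidan, B. Klartag and V. Milman. The Santal\'o point of a function, and a functional form of the Santal\'o inequality. {\it Mathematika} {\bf 51} (2004), 33--48.
\bibitem{Ba} K. Ball. {\it Isometric problems in $\ell_p$ and sections of convex sets}. Ph.D. thesis, University of Cambridge, 1986.
\bibitem{BL} P. Berthet and M. Lifshits. Some exact rates in the functional law of the iterated logarithm. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 38} (2002), 811--824.
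\bibitem{Bog} V. I. Bogachev. {\it Gaussian Measures}. American Mathematical Society, 1998.
\bibitem{Bol} E. Bolthausen. On the speed of convergence in Strassen's law of the iterated logarithm. {\it Ann. Probab.} {\bf 6} (1978), 668--672.
\bibitem{Bor} C. Borell. The Brunn--Minkowski inequality in Gauss space. {\it Invent. Math.} {\bf 30} (1975), 207--216.
\bibitem{Cs} E. Cs\'aki. A relation between Chung's and Strassen's laws of the iterated logarithm. {\it Z. Wahrsch. Verw. Gebiete} {\bf 54} (1980), 287--301.
\bibitem{GK1} V. Goodman and J. Kuelbs. Rates of clustering in Strassen's LIL for Brownian motion. {\it J. Theoret. Probab.} {\bf 4} (1991), 285--309.
\bibitem{GK2} V. Goodman and J. Kuelbs. Rates of clustering for some Gaussian self-similar processes. {\it Probab. Theory Related Fields} {\bf 88} (1991), 47--75.
\bibitem{Gr87} K. Grill. On the rate of convergence in Strassen's law of the iterated logarithm. {\it Probab. Theory Related Fields} {\bf 74} (1987), 583--589.
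\bibitem{Gr92} K. Grill. Exact rate of convergence in Strassen's law of the iterated logarithm. {\it J. Theoret. Probab.} {\bf 5} (1992), 197--204.
\bibitem{Le} J. Lehec. The symmetric property $(\tau)$ for the Gaussian measure. {\it Ann. Fac. Sci. Toulouse Math.} {\bf 17} (2008), 357--370.
\bibitem{Li} W. V. Li. A Gaussian correlation inequality and its applications to small ball probabilities. {\it Electron. Comm. Probab.} {\bf 4} (1999), 111--118.
\bibitem{LL98} W. V. Li and W. Linde. Existence of small ball constants for fractional Brownian motions. {\it C. R. Acad. Sci. Paris S\'er. I} {\bf 326} (1998), 1329--1334.
\bibitem{LL99} W. V. Li and W. Linde. Approximation, metric entropy and small ball estimates for Gaussian measures. {\it Ann. Probab.} {\bf 27} (1999), 1556--1578.
\bibitem{LiL} M. A. Lifshits and W. Linde. Small deviations of weighted fractional processes and average non-linear approximation. {\it Trans. Amer. Math. Soc.} {\bf 357} (2005), 2059--2079.
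\bibitem{LS} M. Lifshits and E. Setterqvist. Energy of taut strings accompanying Wiener process. {\it Stochastic Process. Appl.} {\bf 125} (2015), 401--427.
\bibitem{Ma} P. Major. The approximation of partial sums of independent RV's. {\it Z. Wahrsch. Verw. Gebiete} {\bf 35} (1976), 213--220.
\bibitem{Si} Z. \v Sid\'ak. Rectangular confidence regions for the means of multivariate normal distributions. {\it J. Amer. Statist. Assoc.} {\bf 62} (1967), 626--633.
\bibitem{St} V. Strassen. An invariance principle for the law of the iterated logarithm. {\it Z. Wahrsch. Verw. Gebiete} {\bf 3} (1964), 211--226.
\bibitem{Ta92} M. Talagrand. On the rate of clustering in Strassen's LIL for Brownian motion. In {\it Probability in Banach Spaces 8}, Birkh\"auser, 1992, 339--347.
\bibitem{Ta93} M. Talagrand. New Gaussian estimates for enlarged balls. {\it Geom. Funct. Anal.} {\bf 3} (1993), 502--526.
\bibitem{Vi} R. A. Vitale. The Wills functional and Gaussian processes. {\it Ann. Probab.} {\bf 24} (1996), 2172--2178.
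\bibitem{Zh} L.-X. Zhang. Chung-type laws of the iterated logarithm for $m$-fold weighted integrated fractional processes. arXiv:2604.01701, 2026.
\end{thebibliography}

\end{document}
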